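\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algorithmic}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MI}{\mathrm{I}}
\newcommand{\TD}{\mathrm{TD}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{Tight bounds for triangle counting in dynamic graph streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a graph with $m$ edges, none of them isolated, and transitivity coefficient $\alpha$ be given by a stream of edge insertions and deletions. Bulteau, Froese, Kutzkov and Pagh showed how to estimate its number of triangles within a factor $1\pm\eps$ in space $O(\sqrt m/(\eps^3\alpha))$ and time $O(1/(\eps^2\alpha))$ per update. We give an algorithm that uses $O(m^{1/3}/(\eps^2\alpha^{4/3}))$ words and constant worst-case time per update. We then prove that its space is optimal in all three parameters, up to the word size, whenever it is smaller than the graph and $\alpha$ is bounded away from $1$. The lower bound holds for every one-pass algorithm, not only for linear sketches. It uses streams of polynomial length in which the graph is always simple, although the graph is temporarily larger than at the end. We also obtain matching bounds in terms of the numbers of edges, 2-paths and triangles, and we extend the $\Omega(m/T^{2/3})$ sketching lower bound of Kallaugher, Kapralov and Price to all dynamic streaming algorithms.
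\end{abstract}

\section{Introduction}

The number of triangles and the transitivity coefficient are among the basic statistics of a network. Many networks are too large to store, and their links disappear as well as appear. This leads to the problem of estimating the number of triangles in one pass over a sequence of edge insertions and deletions, using little memory and little time per update.

\paragraph{Approximate triangle counting in streamed graphs.}
Without assumptions, a graph with $m$ edges and $T$ triangles may require $\Omega(m)$ space~\cite{BOV}. All bounds therefore depend on further parameters. For dynamic streams, Manjunath et al.~\cite{MMPS} use space $O(m^3/T^2)$. Bulteau et al.~\cite{BFKP} use space $O(\sqrt m/\alpha)$, where $\alpha$ is the transitivity coefficient. Kallaugher and Price~\cite{KP17}, improving on Pagh and Tsourakakis~\cite{PT}, achieve
\begin{equation}\label{eq:kp}
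\tilde O\left(\frac{m}{T^{2/3}}+\frac{m\sqrt{\Delta_V}}{T}+\frac{m\Delta_E}{T}\right),
\end{equation}
where $\Delta_V$ and $\Delta_E$ are the largest numbers of triangles on one vertex and on one edge. For insert-only streams the last two terms are necessary~\cite{BOV,KP17} and sufficient~\cite{JK}. More recently, Sawettamalya and Yu~\cite{SY} proved a tight insert-only bound in terms of $m$, $T$, the number of vertices and the accuracy. Chakraborty et al.~\cite{CCG} extended~\cite{JK} to streams in which edges can be forgotten, with space that depends on the largest numbers of edges and triangles present at any time.

\paragraph{Lower bounds for dynamic streams.}
Kallaugher, Kapralov and Price~\cite{KKP} showed that \emph{linear sketches} also need the first term of~\eqref{eq:kp}. General turnstile algorithms can be simulated by linear sketches~\cite{LNW,AHLW,JLY}, but the simulations feed the algorithm vectors that do not describe simple graphs. As noted in~\cite{KKP}, the bound therefore does not cover algorithms that expect a valid graph at all times. The distinction is real: on suitably restricted streams, triangle counting is exponentially easier than it is for linear sketches~\cite{KP20}.

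\paragraph{Our contribution.}
We determine the space complexity of the problem studied in~\cite{BFKP}, for algorithms whose guarantee depends only on the final graph. Up to the word size, it is $\min\{m,\,m^{1/3}/(\eps^2\alpha^{4/3})\}$.

The algorithm colors the vertices with about $m^{1/3}$ colors and keeps the edges inside a few color classes. Its analysis rests on two inequalities that limit how much the triangles of a graph with few 2-paths can overlap.

The lower bound is the main technical contribution. We interleave the input with many similar inputs that are deleted later. We show that the algorithm then loses track of the order in which the real edges arrived. This lets us choose a different order in each step of a hybrid argument, and so recover the property of linear sketches that the proof needs.

\paragraph{Organization of the paper.}
Section~\ref{sec:prel} fixes notation and Section~\ref{sec:results} states the results. The algorithm is described and analyzed in Section~\ref{sec:upper}, and the lower bounds are proved in Section~\ref{sec:lower}. Section~\ref{sec:real} evaluates the space bound on some real graphs, and Section~\ref{sec:concl} lists what remains open.

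\section{Preliminaries}\label{sec:prel}

\paragraph{Notation.}
A \emph{dynamic stream} on the vertex set $[n]=\{1,\dots,n\}$ inserts only absent edges and deletes only present ones. We write $G$ for the graph at the end of the stream, and all promises refer to $G$ alone. Let $d_v$ be the degree of $v$, let $P_2=\sum_v\binom{d_v}{2}$ be the number of 2-paths, and let $T_3$ be the number of triangles. The \emph{transitivity coefficient} is $3T_3/P_2$. The numbers of triangles containing a vertex $v$ and an edge $e$ are $t_v$ and $t_e$. An edge is \emph{isolated} if both endpoints have degree $1$. If $G$ has $m'$ edges and none is isolated, then every edge lies on a 2-path, so $P_2\ge m'/2$.

An \emph{$(\eps,\delta)$-approximation} of $T_3$ lies within $(1\pm\eps)T_3$ with probability at least $1-\delta$. Upper bounds count words of $O(\log n)$ bits, on which arithmetic, finite field and bit operations take constant time. Lower bounds count the bits kept between updates, in the worst case. They allow unlimited computation and free read-only random bits.

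\paragraph{Hashing.}
A 6-wise independent function from $[n]$ to $\{0,\dots,2^J-1\}$, with $2^J\le n$, takes $O(1)$ words and constant evaluation time. We also use the following result of Pagh and Pagh~\cite{PP}. For every $S$ there is a random function from one-word keys to a given one-word range that takes $O(S)$ words and constant evaluation time. On any fixed set of at most $S$ keys it is fully random, except with probability $O(1/S)$.

\paragraph{Probability and information inequalities.}
Besides Chebyshev's and Pinsker's inequalities we use Hoeffding's inequality. It states that a sum of $k$ independent $\pm1$ variables exceeds its mean by $t$ with probability at most $e^{-t^2/(2k)}$, and likewise for the lower tail. Mutual information $\MI$ is measured in nats. For distributions $\mu,\nu$ let
\[
h^2(\mu,\nu)=\sum_x\big(\sqrt{\mu(x)}-\sqrt{\nu(x)}\big)^2,\qquad
\TD(\mu,\nu)=\sum_x\frac{(\mu(x)-\nu(x))^2}{\mu(x)+\nu(x)}.
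\]
The following facts are standard.
\begin{itemize}
\item[(F1)] The Hellinger distance $h$ is a metric. Its square is jointly convex and does not increase when one channel (randomized map) is applied to both arguments. If $\mu_x$ is the law of $Y$ given $X=x$ and $\mu$ is the law of $Y$, then $\E\,h^2(\mu_X,\mu)\le \MI(X;Y)$.
\item[(F2)] If $X_1,\dots,X_L$ are independent given $Z$, then
\[
\sum_\ell \MI(X_\ell;M\mid Z)\le \MI(X_1,\dots,X_L;M\mid Z)\le\sum_\ell \MI(X_\ell;M\mid Z,(X_k)_{k\ne\ell}).
\]
The middle term is at most $s$ if $M$ takes at most $2^s$ values.
\item[(F3)] If $X$ is a uniform sign and $\mu_\pm$ is the law of $Y$ given $X=\pm1$, then
\[
\tfrac14\TD(\mu_+,\mu_-)\le \MI(X;Y)\le h^2(\mu_+,\mu_-)\le \TD(\mu_+,\mu_-).
\]
\item[(F4)] (Enflo's inequality~\cite{Enflo}.) Let $\mu_z$ be a distribution for each $z\in\{\pm1\}^a$, and let $z^{(v)}$ be $z$ with coordinate $v$ negated. For uniform $z$ we have $\E\,h^2(\mu_z,\mu_{-z})\le\sum_v\E\,h^2(\mu_z,\mu_{z^{(v)}})$.
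\item[(F5)] If a randomized test accepts $(X,Y)$ with probability $p$, and accepts independent copies of $X$ and $Y$ with probability $p'$, then $\MI(X;Y)\ge p\ln(1/p')-\ln2$.
\end{itemize}

\section{Results}\label{sec:results}

The first two theorems are our main result.

\begin{theorem}\label{thm:upper}
Let $m\ge1$, $\alpha,\eps\in(0,1]$ and $\delta\in(0,1/3]$ be given. Suppose that the final graph of a dynamic stream has at most $m$ edges, no isolated edges, and transitivity coefficient at least $\alpha$. There is a one-pass algorithm that returns an $(\eps,\delta)$-approximation of $T_3$ using
\[
O\left(\frac{m^{1/3}}{\eps^2\alpha^{4/3}}\log\frac1\delta\right)
\]
words and $O(\log\frac1\delta)$ time per update. Both bounds hold in the worst case, and the space includes all hash functions.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every constant $\alpha_0<1$ there is a constant $c'>0$ such that the following holds for all $m\ge1/c'$, $\alpha\le\alpha_0$, $\eps\le c'$ and $\delta\le1/3$. Every one-pass algorithm that returns an $(\eps,\delta)$-approximation of $T_3$ under the promise of Theorem~\ref{thm:upper} uses
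\[
\Omega\left(\min\left\{m,\ \frac{m^{1/3}}{\eps^2\alpha^{4/3}}\cdot\min\Big\{\log\frac1\delta,\ (\alpha^2m)^{1/3}\Big\}\right\}\right)
\]
bits. This holds already for streams with $O(m^5)$ vertices and $O(m^5)$ updates.
\end{theorem}

The whole final graph can be recovered from $O(m)$ words by deterministic sparse recovery. Hence the two theorems match up to the word size whenever $\log\frac1\delta=O(1+(\alpha^2m)^{1/3})$, and in particular for constant $\delta$. Some restriction on $\alpha$ is needed, since for $\alpha=1$ it suffices to estimate $P_2$.

The same methods give matching bounds when isolated edges are allowed and the number of 2-paths is a separate parameter.

\begin{theorem}\label{thm:three}
There is a constant $c>0$ such that the following holds for $1\le T\le c\min\{P,m^{3/2}\}$, $\eps\le1/20$ and $\delta\le1/3$. Put $a_0=\max\{(T^2/P)^{1/3},\,T/m\}$, so that
\[
\frac{m}{a_0^2}=\min\left\{\frac{mP^{2/3}}{T^{4/3}},\ \frac{m^3}{T^2}\right\}.
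\]
Suppose that the final graph has at most $m$ edges, at most $P$ 2-paths and at least $T$ triangles. Then an $(\eps,\delta)$-approximation of $T_3$ can be computed in one pass with $O(\frac{m}{\eps^2a_0^2}\log\frac1\delta)$ words and $O(\log\frac1\delta)$ time per update. Every one-pass algorithm needs $\Omega(\min\{m,\frac{m}{\eps^2a_0^2}\min\{\log\frac1\delta,a_0\}\})$ bits, already for $O(m^5)$ vertices and updates.
\end{theorem}

Finally, we remove the restriction to linear sketches from the triangle bound of~\cite{KKP}. Thus all three terms of~\eqref{eq:kp} are necessary for arbitrary dynamic algorithms.

\begin{theorem}\label{thm:bounded}
Let $m$ be sufficiently large and let $1\le T\le m/200$ be an integer. Suppose that the final graph has at most $m$ edges, no isolated edges, maximum degree $2$ and at least $2T$ triangles. Every one-pass algorithm that returns a $(\frac14,\frac13)$-approximation of $T_3$ uses $\Omega(m/T^{2/3})$ bits, already for streams with $O(m^2/T^{2/3})$ vertices and updates.
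\end{theorem}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c}
\hline
 & Space & Update time\\
\hline
Manjunath et al.~\cite{MMPS} & $O(m^3/(\eps^2T^2))$ & $O(m^3/(\eps^2T^2))$\\
Bulteau et al.~\cite{BFKP} & $O(\sqrt m/(\eps^3\alpha))$ & $O(1/(\eps^2\alpha))$\\
Theorem~\ref{thm:upper} & $O(m^{1/3}/(\eps^2\alpha^{4/3}))$ & $O(1)$\\
\hline
Kallaugher et al.~\cite{KKP}, linear sketches & $\Omega(m/T^{2/3})$ & ---\\
Theorem~\ref{thm:bounded}, all algorithms & $\Omega(m/T^{2/3})$ & ---\\
Theorem~\ref{thm:lower}, all algorithms & $\Omega(\min\{m,\ m^{1/3}/(\eps^2\alpha^{4/3})\})$ & ---\\
\hline
\end{tabular}
\caption{Bounds for dynamic streams and constant $\delta$. Upper bounds are in words, lower bounds in bits.}
\label{tab:results}
\end{table}

Table~\ref{tab:results} collects the bounds. Theorem~\ref{thm:upper} improves the space of~\cite{BFKP} by a factor $(\alpha^2m)^{1/6}/\eps$. When $\alpha^2m<1$, both bounds exceed $m$. The bound~\eqref{eq:kp} can be as large as $\sqrt m$ even for constant $\alpha$, because one edge may lie in $\sqrt m$ triangles. However, the finer variance estimate of~\cite{KP17}, combined with our Lemma~\ref{lem:overlap}, would give the space of Theorem~\ref{thm:upper} up to logarithmic factors. What is new on the algorithmic side is that lemma, the removal of those factors, and the constant update time.

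One difference between the models should be noted. In~\cite{BFKP} the graph is assumed never to have more than $m$ edges. Theorem~\ref{thm:upper} does not need this assumption, but the streams in Theorem~\ref{thm:lower} violate it. Under the assumption we prove a weaker lower bound. With $T=\lfloor m/200\rfloor$, the graphs in Theorem~\ref{thm:bounded} have transitivity coefficient at least $1/40$ and never have more than $O(m^{4/3})$ edges. After renaming the parameter, $\Omega(m^{1/4})$ bits are therefore necessary for $\alpha=1/40$ even if the graph never exceeds $m$ edges.

\section{Our algorithm}\label{sec:upper}

The algorithm lies between two known sampling schemes.

\paragraph{Monochromatic sampling and vertex sampling.}
Monochromatic sampling~\cite{PT} colors the vertices at random and keeps the edges whose endpoints have equal colors. Every vertex takes part, but to see a triangle at all one needs about $m/\sqrt{T_3}$ edges. Vertex sampling~\cite{KP17} keeps the subgraph induced by a random set of vertices. It needs only $m/T_3^{2/3}$ edges to see a triangle, but it can miss vertices that carry many triangles. Mixtures of vertex and edge sampling that balance these effects appear in~\cite{KP17,JK}.

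\paragraph{Keeping a few color classes.}
We use $N$ colors and keep the monochromatic edges of only $K$ of them. It turns out that $N\approx m^{1/3}$ and $K\approx\eps^{-2}\alpha^{-4/3}$ suffice. The final number of edges is not known in advance, so we try all powers of two for $N$. The resulting samples are nested, which lets each update touch only one of them.

\subsection{Algorithm details}

Let $K$ be the least power of two with $K\ge100\,\eps^{-2}(3/\alpha)^{4/3}$. For $j\ge0$ define
\[
K_j=\min\{K,2^j\},\qquad \rho_j=K_j/4^j,\qquad \pi_j=K_j/8^j .
\]
Then $\rho_0=1$ and $\rho_j/4\le\rho_{j+1}\le\rho_j/2$. For $x>0$ let $j(x)$ be the largest $j$ with $\rho_j\ge Kx^{-2/3}$, or $0$ if there is none. In both cases $\rho_{j(x)+1}<Kx^{-2/3}$, and so
\begin{equation}\label{eq:rho}
\rho_{j(x)}<4Kx^{-2/3}.
\end{equation}
Put $J=j(m/2)$ and let $f:[n]\to\{0,\dots,2^J-1\}$ be 6-wise independent. For $j\le J$, let $G_j$ consist of the edges $(u,v)$ of $G$ with
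\begin{equation}\label{eq:keep}
f(u)\bmod 2^j=f(v)\bmod 2^j<K .
\end{equation}
An edge survives in $G_j$ with probability $\rho_j$, and a triangle with probability $\pi_j$.

Condition~\eqref{eq:keep} holds exactly when $j\le\lambda(u,v)$. Here $\lambda(u,v)$ is the minimum of $J$ and the numbers of trailing zero bits of $f(u)\oplus f(v)$ and of $K\lfloor f(u)/K\rfloor$, where $0$ has infinitely many. It can be computed in constant time.

The edges with $\lambda(u,v)=j$ go into a recovery table $H_j$, described in Lemma~\ref{lem:table}, of capacity
\[
S_j=\big\lceil C\min\{m,\ K^{3/2}\rho_j^{-1/2}\}\big\rceil,
\]
where $C$ is a large constant. Figure~\ref{fig:alg} shows one copy of the algorithm. The output is the median of $O(\log\frac1\delta)$ independent copies.

\begin{figure}[t]
{\sc Update}$((u,v),\pm)$
\begin{algorithmic}[1]
\STATE add $\pm1$ to the edge counter $m'$
\STATE insert $(u,v)$ into, or delete it from, the table $H_{\lambda(u,v)}$
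\end{algorithmic}
\medskip
{\sc Estimate}
\begin{algorithmic}[1]
\STATE $j=j(m'/2)$
\STATE decode $H_j,\dots,H_J$ and let $G_j$ be the union of their contents
\RETURN $T_3(G_j)/\pi_j$
\end{algorithmic}
\caption{One copy of the estimator.}
\label{fig:alg}
\end{figure}

\subsection{Theoretical analysis}

We first bound the overlap of triangles in terms of the number of 2-paths.

\begin{lemma}\label{lem:overlap}
In every graph, $\sum_e t_e^2\le5(P_2T_3)^{2/3}$ and $\sum_v t_v^2\le4P_2T_3^{2/3}$.
\end{lemma}
\begin{proof}
Only vertices of degree at least $2$ lie on triangles. Let $F=\sum_{v:\,d_v\ge2}d_v^2$, so $F\le4P_2$. For $e=(u,v)$ we have $t_e^4\le d_u^2d_v^2$, and hence $\sum_e t_e^4\le F^2/2\le8P_2^2$. For a vertex $v$, the Cauchy--Schwarz inequality gives
\[
2t_v=\sum_{u\sim v}t_{(u,v)}\le\sum_{u\sim v,\ d_u\ge2}d_u\le\sqrt{d_vF}.
\]
Thus $t_v^4\le d_v^2P_2^2$ and $\sum_v t_v^4\le4P_2^3$. Both claims now follow from H\"older's inequality $\sum t^2\le(\sum t)^{2/3}(\sum t^4)^{1/3}$, because $\sum_e t_e=\sum_v t_v=3T_3$.
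\end{proof}

\begin{lemma}\label{lem:var}
Let $j=j(x)\le J$ and $\tilde T=T_3(G_j)/\pi_j$. Then $\E\tilde T=T_3$ and
\[
\Var\,\tilde T\le\frac1K\Big(xT_3+x^{2/3}\sum_e t_e^2+x^{1/3}\sum_v t_v^2\Big).
\]
\end{lemma}
\begin{proof}
The expectation is clear, and for $j=0$ the estimate is exact. Let $j>0$ and $N=2^j$. Then $Kx^{-2/3}\le\rho_j\le K/N^2$, so $N\le x^{1/3}$.

Vertex-disjoint triangles survive independently. Two triangles with exactly $i\ge1$ common vertices both survive with probability $K_j/N^{6-i}$. Such an ordered pair therefore contributes $N^i/K_j-1$ to the variance.
\begin{itemize}
\item For $i=3$ this is at most $N/\rho_j\le x/K$, and there are $T_3$ pairs.
\item For $i=2$ it is at most $1/\rho_j\le x^{2/3}/K$, and there are at most $\sum_e t_e^2$ pairs.
\item For $i=1$ it is $0$ if $N\le K$ and at most $x^{1/3}/K$ otherwise. There are at most $\sum_v t_v^2$ pairs.\qedhere
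\end{itemize}
\end{proof}

The recovery table is an invertible Bloom lookup table~\cite{GM}. We include the short analysis.

\begin{lemma}\label{lem:table}
For $S\ge2$ there is a data structure of $O(S)$ words that handles an edge insertion or deletion in constant worst-case time. If the final set has at most $S$ edges, it is recovered in time $O(S)$ with probability $1-O(1/S)$, however large the set was in between.
\end{lemma}
\begin{proof}
Take three arrays of $10S$ cells, each with an independent hash function from~\cite{PP}. A cell stores the number of edges hashed to it and the sum of their identifiers. To decode, repeatedly find a cell with count $1$, report its edge, and remove that edge from all three arrays.

Decoding fails only if there is a set of $k\ge2$ edges none of which is alone, within that set, in any of its cells. Such a set occupies at most $k'=\lfloor k/2\rfloor$ cells of each array. For a fully random function and one array, this has probability at most $\binom{10S}{k'}(k'/(10S))^k\le(ek/(20S))^{k/2}$. The failure probability is thus at most
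\[
O(1/S)+\sum_{k=2}^S\Big(\frac{eS}{k}\Big)^k\Big(\frac{ek}{20S}\Big)^{3k/2}\le O(1/S)+\sum_{k=2}^S\Big(\frac{k}{50S}\Big)^{k/2}=O(1/S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Each copy takes constant time per update. If $m<2K^{3/2}$, then $J=0$ and the space is $O(m)=O(Km^{1/3})$. Otherwise $\rho_J\ge K(m/2)^{-2/3}$, so $K^{3/2}\rho_J^{-1/2}\le K(m/2)^{1/3}\le m$. The capacities then grow geometrically and sum to $O(Km^{1/3})$.

Let $G$ have $m'$ edges, and put $x=m'/2$ and $j=j(x)$. Since $x\le P_2$ and $1\le P_2/T_3\le3/\alpha$, Lemmas~\ref{lem:overlap} and~\ref{lem:var} give
\[
\Var\,\tilde T\le\frac{P_2T_3+9P_2^{4/3}T_3^{2/3}}{K}\le\frac{10}{K}\Big(\frac3\alpha\Big)^{4/3}T_3^2\le\frac{\eps^2T_3^2}{10}.
\]
So $\tilde T$ has relative error at most $\eps$ with probability at least $9/10$.

By~\eqref{eq:rho} we have $m'<16K^{3/2}\rho_j^{-3/2}$, and hence $m'\rho_j\le16S_j/C$. For $i\ge j$, the expected final size of $H_i$ is at most $m'\rho_i\le2^{j-i}\cdot16S_i/C$. By Markov's inequality, some $H_i$ with $i\ge j$ exceeds its capacity with probability at most $32/C$. If none does, decoding fails with probability $\sum_iO(1/S_i)=O(1/C)$. For large $C$ one copy is correct with probability at least $3/4$, and the median is correct with probability at least $1-\delta$.
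\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:three}]
Let $Q=\min\{P,m^3/T\}\ge T$, and let $K$ be the least power of two with $K\ge100\,\eps^{-2}(Q/T)^{4/3}$. Keep only the level $j=J=j(Q)$. By~\eqref{eq:rho} its expected size is $O(mKQ^{-2/3})=O(m/(\eps^2a_0^2))$, so one table with a capacity of that order suffices.

We claim that $\Var\,\tilde T\le\frac{10}{K}(Q/T)^{4/3}T_3^2$. If $Q=P$, this follows from Lemmas~\ref{lem:overlap} and~\ref{lem:var}. If $Q=m^3/T$, then $m\le Q^{2/3}$, and we apply Lemma~\ref{lem:var} with
\[
\sum_e t_e^2\le\sum_{(u,v)\in G}d_ud_v\le2m^2=2(QT)^{2/3},\qquad \sum_v t_v^2\le3mT_3\le3Q^{2/3}T_3 .
\]
The proof ends as before.
\end{proof}

\paragraph{Query time.}
Counting the triangles of a sample with $S$ edges takes time $O(S^{3/2})$~\cite{IR}. This is slower than the query in~\cite{BFKP}, but in their setting it can be avoided. If the graph always has $O(m)$ edges and ends with $\Theta(m)$, one level suffices, and it can be stored in the 2-path sampler of~\cite[Lemma~7]{BFKP}. The space bound then holds in expectation. Since $\E P_2(G_j)=\pi_jP_2$, the graph $G_j$ has transitivity coefficient $\Omega(\alpha)$ with large constant probability. So $O(1/(\eps^2\alpha))$ random 2-paths estimate $T_3(G_j)$, which gives the same query time as theirs.

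\section{Lower bound}\label{sec:lower}

The hard graph contains an $a\times a$ bipartite pattern that is slightly correlated with a rank-one sign matrix, together with about $m$ disjoint noise edges. The triangle count measures this correlation. An algorithm that cannot tell the pattern from the noise should learn only about $s/m$ bits per pattern edge from $s$ bits of memory. The difficulty is that the pattern has high degrees, so an algorithm can tell the two apart. Lemma~\ref{lem:hide} removes this advantage, first for the rows of the pattern and then for its single entries.

We use several known ideas. A last player who deletes a mask of edges appears in the work of Dark and Konrad~\cite{DK}. Hiding one input among many is the idea behind round elimination~\cite{MNSW}. The use of the Hellinger distance follows~\cite{BJKS}, and encoding bits by parallel or crossed pairs of edges is familiar from~\cite{VY}.

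\subsection{Instances and embeddings}

Fix integers $a,q\ge1$ and a bias $\beta\in(0,1]$. There are $a+q$ left and $a+q$ right \emph{positions}. Each position $x$ has two vertices $x^+$ and $x^-$, and $U$ is the set of all these vertices. A \emph{slot} is a pair $(x,y)$ of a left and a right position. Giving it the \emph{label} $\xi\in\{\pm1\}$ creates two edges: $x^i$ is joined to $y^j$ exactly when $ij=\xi$.

An $r\times k$ \emph{frame} consists of distinct left positions $x_1,\dots,x_r$, distinct right positions $y_1,\dots,y_k$, and a set of $q$ \emph{noise slots}. The noise slots share no position with each other and avoid all $x_u$ and $y_v$. The slots $(x_u,y_v)$ are the \emph{main slots}. An \emph{instance} is a frame with labels on its main and noise slots, and its edges are those created by the labels.

For a frame $F$ and $w\in\{\pm1\}^{r\times k}$, let $\mathcal D(F,w)$ be the distribution with independent labels, of mean $\beta w_{uv}$ on $(x_u,y_v)$ and of mean $0$ on the noise slots. We use three kinds of random instance. In each, $F$ is a uniformly random frame and $w$ is independent of it.
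\begin{itemize}
\item A \emph{matrix instance} has $r=k=a$ and $w_{uv}=\sigma_u\tau_v$, for independent uniform $\sigma,\tau\in\{\pm1\}^a$.
\item A \emph{row instance} has $r=1$, $k=a$ and uniform $w$.
\item A \emph{cell instance} has $r=k=1$ and uniform $w$.
\end{itemize}
Keeping the noise and one row of a matrix instance gives a row instance. Keeping the noise and one entry of a row instance gives a cell instance.

An \emph{automaton} has at most $2^s$ states, a start state, a transition for each edge insertion, and a final map from states to states. All of these may be randomized. Its \emph{output} is the state after the final map. Once its read-only random bits are fixed, a streaming algorithm with $s$ bits is an automaton whose final map is the identity.

An \emph{embedding} $\cE$ of width $W$ uses $W$ disjoint copies of $U$, called \emph{blocks}. It draws a \emph{key} $R$ independently of the instance. The key determines a \emph{target} block and a set of edges in the other blocks, the \emph{mask}. Given an instance $X$ and the key, the embedding inserts, in a possibly random order, the mask and the edges of $X$ placed in the target block.

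The \emph{view} of an automaton $A$ consists of $R$ and the output of $A$ on this sequence. We write $\cE[A,X]$ for its law, and $\cE[A,F,w]$ for the average of this law over $X\sim\mathcal D(F,w)$. If $A$ is itself drawn at random, independently of $X$ and $R$, then $A$ is included in the view.

\subsection{Hiding part of an instance}

The next lemma says that, under a suitable embedding, an automaton behaves as though it had seen only a random sub-instance, with the remaining edges added afterwards by a channel.

\begin{lemma}\label{lem:hide}
Let $X$ be a random instance and $p$ an independent random index. Let $X_p$ be an instance, determined by $X$ and $p$, whose edges are among those of $X$. Let $C_p$ be the set of remaining edges of $X$. For every embedding $\cE$ of width $W$ for the instances $X_p$ and every integer $L\ge1$, there is an embedding $\cE'$ of width $LW$ with the following property. For every automaton $A$ there are a random automaton $B$ and channels $\Lambda_C$, one for each edge set $C$, such that
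\[
\E_{X,p}\ h^2\big(\cE'[A,X],\ \Lambda_{C_p}\cE[B,X_p]\big)\le 8s/L .
\]
\end{lemma}
\begin{proof}
Split the blocks into $L$ groups of $W$. In the \emph{free experiment}, each group $\ell$ independently receives
\begin{itemize}
\item a copy $(X^\ell,p^\ell)$ of $(X,p)$ and a key $R^\ell$ for $\cE$,
\item the sequence $\Sigma^\ell$ that $\cE$ produces in this group from $X^\ell_{p^\ell}$ and $R^\ell$, and
\item a fair coin that makes the group \emph{long} or \emph{short}.
\end{itemize}
Let $C^\ell$ be the remaining edges of $X^\ell$, placed in the target block of $R^\ell$ in group $\ell$. Phase~1 inserts $C^1,\dots,C^L$, each in sorted order. Phase~2 inserts $\Sigma^\ell$ for every long group, in order of $\ell$. Finally, let $\ell^*\in[L]$ be uniform and independent of everything else. Let $M_1$ be the state of $A$ after phase~1, and let $M$ be its output.

The \emph{real experiment} is the free experiment conditioned on group $\ell^*$ being long. In it we identify $(X,p)$ with $(X^{\ell^*},p^{\ell^*})$. The embedding $\cE'$ applied to $X$ is the real experiment conditioned on the value of $X$. Its key $R'$ consists of $\ell^*$, all coins, all keys $R^\ell$, the instances $X^\ell$ for $\ell\ne\ell^*$, and the indices $p^\ell$ of the short groups. This key is independent of $X$. It determines the mask, because the set of edges inserted in a long group does not depend on $p^\ell$. Let $\mu_{X,p}$ be the law of $(R',M)$ given $(X,p)$.

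\emph{Step 1: the view hardly depends on $p$.}
In the free experiment, let $Z$ consist of all coins, keys and instances, and the indices of the short groups. Given $Z$, the indices $p^1,\dots,p^L$ are independent. By (F2), $\MI(p^{\ell^*};M\mid Z,\ell^*)\le s/L$. The event that $\ell^*$ is long is determined by $(Z,\ell^*)$ and has probability $1/2$, so conditioned on it this information is at most $2s/L$. On this event $(Z,\ell^*)$ is the same as $(X,R')$, which is independent of $p$. Hence $\MI(p;R',M\mid X)\le2s/L$ in the real experiment, and by (F1),
\begin{equation}\label{eq:step1}
\E\,h^2\big(\cE'[A,X],\mu_{X,p}\big)\le2s/L .
\end{equation}

\emph{Step 2: phase 1 is forgotten.}
Let $Y$ consist of $\ell^*$, the coins of the other groups, and all data $(X^\ell,p^\ell,R^\ell,\Sigma^\ell)$ of the other long groups. In the free experiment, let $Z'$ consist of all coins and all data of all long groups. Given $Z'$, the sets $C^1,\dots,C^L$ are independent, so $\MI(C^{\ell^*};M_1\mid Z',\ell^*)\le s/L$ by (F2). Conditioned on $\ell^*$ being \emph{short}, this information is at most $2s/L$, and $(Z',\ell^*)$ is then the same as $Y$.

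Phase~1 ignores the coins, so the law of $(Y,C^{\ell^*},M_1)$ does not depend on the coin of group $\ell^*$. Therefore $\MI(C^{\ell^*};M_1\mid Y)\le2s/L$ holds in the real experiment too. In that experiment put $\Gamma=(X,p,R^{\ell^*})$ and $B=(Y,M_1)$. The variable $\Gamma$ is independent of $Y$, and given $Y$ it influences $M_1$ only through $C^{\ell^*}$. Thus
\begin{equation}\label{eq:step2}
\MI(\Gamma;B)\le2s/L .
\end{equation}

\emph{Step 3: the simulation.}
The pair $B$ describes an automaton on $W$ blocks. It starts $A$ in state $M_1$ and feeds it the sequences $\Sigma^\ell$ of the long groups $\ell<\ell^*$. It then feeds $A$ its own input, placed in group $\ell^*$. Its final map feeds $A$ the sequences of the long groups $\ell>\ell^*$ and applies the final map of $A$. So $M$ is the output of $B$ on $\Sigma^{\ell^*}$.

Given $(\Gamma,B)$, the data of the short groups are independent of $M$. Their conditional law depends only on $B$ and $C^{\ell^*}$, that is, on $(B,R^{\ell^*},C_p)$. Let $\Lambda_{C_p}$ be the channel that receives $(B,R^{\ell^*},M)$, draws the data of the short groups from this law (arbitrarily if it is undefined), and outputs $(R',M)$.

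Then $\mu_{X,p}$ arises as follows: draw $R^{\ell^*}$, draw $B$ from its conditional law given $\Gamma$, run $B$ on the sequence produced by $\cE$, and apply $\Lambda_{C_p}$. Drawing $B$ from its marginal law instead gives $\Lambda_{C_p}\cE[B,X_p]$. By~\eqref{eq:step2} and (F1),
\[
\E\,h^2\big(\mu_{X,p},\Lambda_{C_p}\cE[B,X_p]\big)\le2s/L .
\]
Together with~\eqref{eq:step1} and the triangle inequality, this proves the lemma.
\end{proof}

Applying the lemma twice shows that the row signs stay hidden.

\begin{lemma}\label{lem:info}
Let $L=\lceil6q/\beta^2\rceil$. There is an embedding of width $L^2$ for matrix instances such that the view $V$ of every automaton satisfies
\[
\MI(\sigma;V\mid F,\tau)\le68\,\beta^2a^2s/q .
\]
\end{lemma}
\begin{proof}
For an embedding $\cE$ of cell instances or of row instances, let
\[
d(\cE)=\sup_A\ \E_{F,w}\,h^2\big(\cE[A,F,w],\cE[A,F,-w]\big).
\]
The same bound holds for random automata, by averaging.

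\emph{Cells.}
Let $\cE_0$ have one block and no mask, and let it insert the edges in sorted order. Condition on the unordered set of the $q+1$ slots of the frame. The main slot $e$ is uniform in this set. Let $\mu_{e,\pm}$ be the law of the output when $e$ has label $\pm1$ and all other labels are uniform. The input sequence does not reveal which slot is the main one, so (F2) and (F3) give $\sum_e\TD(\mu_{e,+},\mu_{e,-})\le4s$.

The two laws to be compared are $\frac{1\pm\beta}2\mu_{e,+}+\frac{1\mp\beta}2\mu_{e,-}$. Their $\TD$ equals $\beta^2\,\TD(\mu_{e,+},\mu_{e,-})$. Hence
\begin{equation}\label{eq:cell}
d(\cE_0)\le4\beta^2s/q .
\end{equation}

\emph{One application of Lemma~\ref{lem:hide}.}
Let $X\sim\mathcal D(F,w)$ be a row instance or a matrix instance, and let $p\in[a]$ be uniform. Let $X_p$ keep the noise and entry $p$, respectively row $p$, and let $F_p$ and $w_p$ be its frame and signs. Let $w^{(p)}$ be $w$ with that entry or row negated. Then $(F,w^{(p)},p)$ has the same law as $(F,w,p)$.

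Given $(F,w,p)$, the set $C_p$ is independent of $X_p$, and its law is the same under $w$ and $w^{(p)}$. Let $\bar\Lambda$ be the average of $\Lambda_{C_p}$ over this law. By Lemma~\ref{lem:hide} and convexity, both
\[
\E\,h^2\big(\cE'[A,F,w],\bar\Lambda\cE[B,F_p,w_p]\big)\quad\text{and}\quad
\E\,h^2\big(\cE'[A,F,w^{(p)}],\bar\Lambda\cE[B,F_p,-w_p]\big)
\]
are at most $8s/L$. The channel $\bar\Lambda$ is the same in the two expressions, so
\[
\E\,h^2\big(\bar\Lambda\cE[B,F_p,w_p],\bar\Lambda\cE[B,F_p,-w_p]\big)\le d(\cE).
\]
We apply the triangle inequality over these three steps and sum over the $a$ values of $p$. This gives
\begin{equation}\label{eq:level}
\sum_{p=1}^a\E_{F,w}\,h^2\big(\cE'[A,F,w],\cE'[A,F,w^{(p)}]\big)\le a\big(3d(\cE)+48s/L\big).
\end{equation}

\emph{Rows.}
Let $\cE_1$ be the embedding of row instances obtained in this way from $\cE_0$. By (F4) and~\eqref{eq:level}, we have $d(\cE_1)\le a(3d(\cE_0)+48s/L)$.

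\emph{Matrices.}
Let $\cE_2$ be the embedding of matrix instances obtained from $\cE_1$. Negating row $u$ of $w$ is the same as negating $\sigma_u$. By (F2), (F3), \eqref{eq:level} and~\eqref{eq:cell},
\begin{align*}
\MI(\sigma;V\mid F,\tau)&\le\sum_u\MI\big(\sigma_u;V\mid F,\tau,(\sigma_{u'})_{u'\ne u}\big)\le a\big(3d(\cE_1)+48s/L\big)\\
&\le36\beta^2a^2s/q+192a^2s/L\le68\beta^2a^2s/q.\qedhere
\end{align*}
\end{proof}

\subsection{Reduction to triangle counting}

Let $X$ be a matrix instance with main labels $\xi_{uv}$, let $\tilde\sigma\in\{\pm1\}^a$, and let $D\ge1$ be an integer. The graph $G(X,\tau,\tilde\sigma)$ consists of
\begin{itemize}
\item the edges of $X$,
\item $D$ new vertices, each joined to all $x_u^{\tilde\sigma_u}$ and all $y_v^{\tau_v}$,
\item a disjoint complete tripartite graph with parts of sizes $a$, $a$ and $D$, and
\item optionally, a pendant edge at each of the $2q$ left vertices of the noise slots.
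\end{itemize}
For $a\ge2$, the version with pendant edges has no isolated edges. The edges of $X$ form a bipartite graph, and $x_u^{\tilde\sigma_u}$ is adjacent to $y_v^{\tau_v}$ exactly when $\xi_{uv}=\tilde\sigma_u\tau_v$. Hence
\begin{equation}\label{eq:count}
T_3=\frac D2(3a^2+\kappa)\in[a^2D,\,2a^2D],\qquad\text{where }\kappa=\sum_{u,v}\tilde\sigma_u\tau_v\xi_{uv}.
\end{equation}

\begin{lemma}\label{lem:reduction}
Let $a\ge512$, $23/a\le\beta\le1$, $\eps\le\beta/20$ and $\delta\le1/100$. Put
\[
\theta=\min\{\ln(1/\delta),\ a/128,\ \beta^2a^2/128\}.
\]
Suppose that an algorithm with $s$ bits returns an $(\eps,\delta)$-approximation of $T_3$ on all dynamic streams that end in a copy of some $G(X,\tau,\tilde\sigma)$, for one of the two versions. Then $s\ge\theta q/(136\beta^2a^2)$.
\end{lemma}
\begin{proof}
Note that $\theta\ge4$. Run the algorithm on a matrix instance embedded as in Lemma~\ref{lem:info}. Let $V$ be the view, including the read-only random bits.

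Given $(V,F,\tau)$ and a candidate $\tilde\sigma$, consider the following test. It resumes the algorithm from the state in $V$, deletes the mask, and inserts the last three parts of $G(X,\tau,\tilde\sigma)$. This needs only the key, $F$, $\tau$ and $\tilde\sigma$, and it gives a valid dynamic stream. The test accepts if the estimate is at least $\frac D2a^2(3+\beta/2)$.

A correct estimate has error at most $2\eps a^2D<\beta a^2D/8$. By~\eqref{eq:count}, the test then accepts if $\kappa\ge\frac34\beta a^2$ and rejects if $\kappa\le\frac14\beta a^2$. Given $\sigma,\tau,\tilde\sigma$, the quantity $\kappa$ is a sum of $a^2$ independent signs with total mean $\beta a\langle\sigma,\tilde\sigma\rangle$.

If $\tilde\sigma=\sigma$, the test accepts with probability at least $1-\delta-e^{-\beta^2a^2/32}\ge0.96$.

Now let $\tilde\sigma$ be uniform and independent of everything else. Then $\langle\sigma,\tilde\sigma\rangle>a/8$ has probability at most $e^{-a/128}$. Also, $\kappa$ exceeds its conditional mean by $\beta a^2/8$ with probability at most $e^{-\beta^2a^2/128}$. So the test accepts with probability at most $3e^{-\theta}$.

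Since $\sigma$ is independent of $(F,\tau)$, (F5) gives
\[
\MI(\sigma;V\mid F,\tau)=\MI(\sigma;V,F,\tau)\ge0.96(\theta-\ln3)-\ln2\ge\theta/2 .
\]
The claim follows from Lemma~\ref{lem:info}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:three}]
By taking the median of a constant number of copies, we may assume $\delta\le1/100$. Choose
\[
a=\lceil512\max\{1,a_0\}\rceil,\qquad D=\lceil T/a^2\rceil,\qquad q=\lfloor m/8\rfloor,\qquad \beta=\max\{20\eps,\,23/a\}.
\]
We check that the graphs satisfy the promise. By~\eqref{eq:count} they have at least $T$ triangles. The number of edges is at most
\[
3a^2+4aD+4q\le7a^2+4T/a+m/2.
\]
Without the pendant edges, every 2-path is centered at one of $6a$ vertices of degree at most $a+D$ or at one of $2D$ vertices of degree $2a$. So
\[
P_2\le3a(a+D)^2+4a^2D\le28a^3+6T^2/a^3+4T .
\]
The choice of $a$ gives $4T/a\le m/128$ and $6T^2/a^3\le P/10$. The assumption $1\le T\le c\min\{P,m^{3/2}\}$ gives $\max\{1,a_0\}^2\le c^{2/3}m$ and $\max\{1,a_0\}^3\le cP$. For small $c$ there are therefore at most $m$ edges and at most $P/2$ 2-paths. The pendant edges would add $2q\le m/4$ 2-paths, and here we omit them.

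Lemma~\ref{lem:reduction} now gives
\[
s=\Omega\Big(\frac m{\beta^2a^2}\min\Big\{\log\frac1\delta,\ a,\ \beta^2a^2\Big\}\Big).
\]
If $\beta=23/a$ or $a_0\le1$, this is $\Omega(m)$. Otherwise $\beta=20\eps$ and $a=\Theta(a_0)$, and it is the claimed bound. Finally, $L=O(qa^2)=O(m^2)$, and each of the $L^2$ blocks has $O(m)$ vertices and edges. So the stream has $O(m^5)$ vertices and updates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $c$ be the constant of Theorem~\ref{thm:three}, and suppose first that $\alpha\le c$. Repeat the previous proof with $P=m$ and $T=\max\{1,\alpha m\}$, this time keeping the pendant edges. The graphs have no isolated edges and at most $m$ 2-paths, so their transitivity coefficient is at least $\alpha$. If $\alpha m\ge1$, then $a_0=(\alpha^2m)^{1/3}$ and $m/a_0^2=m^{1/3}/\alpha^{4/3}$, as required. Otherwise $a_0\le1$ and the bound is $\Omega(m)$.

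Now let $c<\alpha\le\alpha_0$, and put $\gamma=(1-\alpha_0)/4$. Take the hard streams just constructed for $\gamma m$ edges and transitivity coefficient $c$, and add $\lfloor m/4\rfloor$ disjoint triangles. The result has at most $m$ edges, at most $m$ triangles, and transitivity coefficient at least $1/(1+2\gamma)\ge\alpha_0$. The hard part has at least $c\gamma m$ triangles. Subtracting $\lfloor m/4\rfloor$ from the estimate thus approximates their number with relative error $\eps/(c\gamma)$, and the first case applies.
\end{proof}

\subsection{Graphs of bounded degree}

For Theorem~\ref{thm:bounded} we use the following game of Kallaugher, Kapralov and Price~\cite{KKP}. There are three sets of $O(N)$ positions. Each of three players holds $N$ disjoint labeled slots between a different pair of these sets. The slots form $T\le N/10$ disjoint triangles, and all other slots are isolated. The product of the three labels is the same in every triangle. The players simultaneously send one message each to a referee, who knows the slots but not the labels and must output this product. It is shown in~\cite{KKP} that, for a suitable input distribution, success probability $2/3$ requires messages of $\Omega(N/T^{2/3})$ bits.

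We turn a streaming algorithm into such a protocol, using rejection sampling as in~\cite{HJMR}.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Amplify the success probability to $0.99$ and let $s$ be the resulting space. We may assume $s\le m/T^{2/3}$. Put $N=\lfloor m/13\rfloor$ and $L=\lceil1000m/T^{2/3}\rceil$. As before, each position has two vertices and each labeled slot creates two edges. Let $E_i$ be the edge set of player $i$. A triangle of slots becomes two triangles if its product is $+1$, and a 6-cycle otherwise.

\emph{The stream.}
Take $L$ blocks and a uniform index $\ell^*\in[L]$. Phase $i=1,2,3$ goes through the blocks in order. It inserts $E_i$ in block $\ell^*$, and an independent sample from the marginal law of $E_i$ in every other block. Let $R_i$ denote these samples. Different phases join different pairs of vertex classes, so the graph stays simple.

The stream then deletes $R_1,R_2,R_3$, adds $2T$ disjoint triangles, and attaches a pendant edge to each isolated edge. These updates depend only on $\ell^*$, the $R_i$ and the slots. The final graph satisfies the promise and has $4T$ or $2T$ triangles, according to the product. The stream has $O(Lm)$ vertices and updates. Fix the random bits of the algorithm so that it finds the product with probability at least $0.99$. Let $M_0$ be its start state and $M_i$ its state after phase $i$.

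\emph{The states are almost independent of the inputs.}
Let $\nu_i(\cdot\mid M_{i-1},E_i,\ell^*)$ be the conditional law of $M_i$. Let $\nu_i(\cdot\mid M_{i-1})$ be its average over an independent pair $(E_i,\ell^*)$. By (F2) and Pinsker's inequality, for each fixed $M_{i-1}$ these two laws have total variation distance at most $\sqrt{s/L}$ on average over $(E_i,\ell^*)$.

Replace the first law by the second for $i=1,2,3$ in turn. When the $i$th replacement is made, $M_{i-1}$ is already independent of the inputs and of $\ell^*$. So the joint law of the inputs, $\ell^*$ and the states changes by at most $3\sqrt{s/L}<0.1$ in total. Afterwards $(\ell^*,M_1,M_2,M_3)$ is independent of the inputs and can be drawn from public coins.

\emph{The protocol.}
In the true process, given the inputs, $\ell^*$ and the states, the $R_i$ are independent. Each is a fresh sample conditioned on leading from $M_{i-1}$ to $M_i$. Let the public coins also list $10^4\cdot2^s$ independent candidates for each $R_i$. Player $i$ sends the index of the first candidate that, together with $E_i$, leads from $M_{i-1}$ to $M_i$. If there is one, it has the correct conditional law.

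In the true process, $\nu_i(M_i\mid M_{i-1},E_i,\ell^*)<2^{-s}/100$ has probability at most $1/100$. Outside this event, all candidates fail with probability at most $e^{-100}$. So some player fails with probability less than $0.04$.

The referee now knows $M_3$ and all $R_i$, and can finish the stream. The answer is correct with probability at least $0.99-0.1-0.04>2/3$, and each message has $s+O(1)$ bits. Fixing the public coins and applying the bound of~\cite{KKP} gives $s=\Omega(m/T^{2/3})$.
\end{proof}

\section{Comparison of the guarantees for real graphs}\label{sec:real}

Table~\ref{tab:real} evaluates the old and the new space bound on some of the graphs listed in~\cite{BFKP}, using the statistics reported there. It ignores constant factors and the dependence on $\eps$ and $\delta$, and it is not an experiment. The gain is largest for large graphs with a high transitivity coefficient.

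\begin{table}[h]
\centering
\begin{tabular}{l|r|r|r|r}
\hline
Dataset & $m$ & $\alpha$ & $\sqrt m/\alpha$ & $m^{1/3}/\alpha^{4/3}$\\
\hline
Enron & 367K & 0.0853 & 7.1K & 1.9K\\
DBLP & 1.05M & 0.3064 & 3.3K & 0.5K\\
roadNet-CA & 5.53M & 0.0603 & 39K & 7.5K\\
Skitter & 11.1M & 0.0053 & 629K & 241K\\
LiveJournal & 34.6M & 0.1154 & 51K & 5.8K\\
\hline
\end{tabular}
\caption{The space bounds of~\cite{BFKP} and of Theorem~\ref{thm:upper}.}
\label{tab:real}
\end{table}

\section{Conclusions}\label{sec:concl}

When only the final graph is restricted, keeping a few color classes is an optimal way to count triangles in a dynamic stream, in terms of $m$, $\alpha$ and $\eps$. No use of the order or the signs of the updates can save more than the word size.

Three questions remain open. The first is the factor $\log n$ between words and bits. The second is the dependence on $\delta$ when $\log\frac1\delta$ exceeds $(\alpha^2m)^{1/3}$. The third concerns streams in which the graph never has more than $m$ edges. For these, and for small constant $\alpha$, our results place the space between $\Omega(m^{1/4})$ bits and $O(m^{1/3})$ words, and we do not know the right exponent.

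\end{document}
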